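# Cycle classes of the height and Artin strata of K3 surfaces for every prime and every lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekedahl and van der Geer computed the classes of the height and Artin invariant strata on moduli of lattice-polarized K3 surfaces in characteristic $p$. They assumed that $p$ is odd and does not divide the discriminant of the lattice. We remove both hypotheses. When $p$ divides the discriminant, the moduli space can be singular, the Artin strata split into finer strata, and the coefficients change. We give one closed formula for the classes of all these strata.

## 1. Introduction

### 1.1. Previous results

Let $k$ be algebraically closed of characteristic $p>0$. Let $\mathcal M_{2d}$ be the moduli stack over $k$ of K3 surfaces with a primitive polarization of degree $2d$, and let $\lambda$ be the Hodge class. Chow groups have rational coefficients.

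Van der Geer and Katsura [GK] computed the classes of the height strata for $p\nmid 2d$. Under the same hypothesis, Ekedahl and van der Geer [EG] proved that the supersingular locus of Artin invariant $\sigma_0\le s$ has class $\gamma_s\lambda^{20-s}$, where
$$\gamma_s=\frac12\,\frac{\prod_{i=11-s}^{10}(p^{2i}-1)}{\prod_{i=1}^{s}(p^i+1)}\qquad(1\le s\le 10).$$
They also treated polarizations by a lattice $N$ with $p\nmid 2\operatorname{disc}N$.

Wedhorn and Ziegler [WZ] later gave an algorithm for the classes of strata in stacks of $G$-zips, for all reductive $G$ and all $p$. They applied it to Shimura varieties of Hodge type at odd primes of good reduction.

Ogus [O3] studied the local structure of the strata of $\mathcal M_{2d}$, including the case $p\mid d$. For that case he introduced a modified Artin invariant, which Takamatsu and Yoshikawa [TY] recently computed for K3 hypersurfaces. To my knowledge, the classes of the Artin strata have not been determined when $p\mid d$, or for general lattices of discriminant divisible by $p$.

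### 1.2. Setting

Let $p$ be any prime and $N$ any even lattice of rank $r$. Let $S$ be a Deligne–Mumford stack of finite type over $k$. Suppose given a family of K3 surfaces $\pi:\mathcal X\to S$ and a homomorphism $N\to \operatorname{Pic}_{\mathcal X/S}(S)$ preserving intersection numbers. We assume:

* the map $N/pN\to \operatorname{Pic}(X)/p$ is injective for every geometric fibre $X$;
* at every $x\in S(k)$, the family is the universal formal deformation of the fibre together with its marking by $N$.

This includes the moduli stacks of primitively polarized, quasi-polarized and lattice-polarized K3 surfaces. We do not assume that $S$ is smooth. Put $L=\pi_*\Omega^2_{\mathcal X/S}$ and $\lambda=c_1(L)$.

In a quadratic space $(B,q)$ over $\mathbb F_p$, a vector or subspace is *singular* if $q$ vanishes on it. The *radical* of $B$ is the space of singular vectors orthogonal to $B$. The quotient by the radical is a sum of hyperbolic planes and an anisotropic space. The dimension of the latter, which is $0$, $1$ or $2$, is the *anisotropic dimension* of $B$.

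Give $N/pN$ the form $q(\xi)=\xi^2/2$. Let $R$ be its radical, $t=\dim R$, and $\epsilon$ its anisotropic dimension. Put
$$m=\frac{22-r-t-\epsilon}{2},\qquad m'=m+\epsilon-1 .$$
For a supersingular fibre with Néron–Severi lattice $\Lambda$ and Artin invariant $s$, put
$$J=\ker\,(N/pN\to \Lambda/p\Lambda^*),\qquad j=\dim J,\qquad \tau=s-j .$$
The integer $\tau$ can be zero or negative.

Let $\Sigma\subset S$ be the supersingular locus. Let $\Sigma^\circ_{s,J}$ be the locus with invariants $(s,J)$, and $\Sigma_{s,J}$ its closure. These loci have their reduced structure. Let $S_h$ be the locus of height $\ge h$, with the structure defined by the Hasse invariants of §2.

### 1.3. Results

**Theorem 1.** *For every $p$ and $N$, the following hold.*

**(a)** *Every finite height occurring on $S$ is at most $m$. At a supersingular point, $J\subset R$ and $\tau\le m'$. Each $\Sigma^\circ_{s,J}$ is locally closed and smooth of pure dimension $s-1$, or empty. We have $\Sigma=\Sigma_{m'+t,R}$. For $1\le s\le m'+t$, the locus $\sigma_0\le s$ is $\bigcup_J\Sigma_{s,J}$.*

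**(b)** *Let $s\ge1$, let $J\subset R$ have dimension $j$, and suppose $\tau=s-j\le m'$. Then, in $\mathrm{CH}_{s-1}(\Sigma)$,*
$$[\Sigma_{s,J}]=p^{(t-j)\tau}\prod_{i=\tau}^{m'-1}\frac{p^{i+1}+1}{(p^{m'-i}-1)(p^{m-i}+1)}\;\lambda^{m'+t-s}\cap[\Sigma].$$

**(c)** *For $1\le h\le m$, the stack $S_h$ is a reduced local complete intersection of pure dimension $21-r-h$, or empty. Its singular points are exactly the supersingular points with $\tau<h$. Its class is*
$$[S_h]=\prod_{i=1}^{h-1}(p^i-1)\;\lambda^{h-1}\cap[S].$$

**(d)** *If $m\ge1$, then*
$$\mu\,[\Sigma]=\prod_{i=1}^{m}(p^i-1)\;\lambda^{m}\cap[S],\qquad 
\mu=\begin{cases}2(p+1)&\epsilon=0,\\ 2&\epsilon=1,\\ 1&\epsilon=2.\end{cases}$$

If $m\le0$, then $\Sigma=S_{\rm red}$ and (b) gives all the classes. If $m\geq 1$, parts (b) and (d) combine to give
$$\boxed{\;[\Sigma_{s,J}]=p^{(t-j)\tau}\,
\frac{\prod_{i=1}^{m}(p^i-1)\;\prod_{i=\tau+1}^{m'}(p^i+1)}
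{\prod_{i=1}^{m'-\tau}(p^i-1)\;\prod_{i=0}^{m-\tau}(p^i+1)}\;\lambda^{21-r-s}\cap[S].\;}\tag{1.1}$$
For an empty stratum, the formula asserts that the right side vanishes.

For $N=\langle 2d\rangle$, the triple $(t,m,m')$ is $(0,10,10)$ if $p\nmid d$, and $(1,10,9)$ if $p\mid d$. Substituting gives the following.

**Corollary 2.** *Let $\xi$ be the polarization on $\mathcal M_{2d}$, and let $1\le s\le10$.*

1. *If $p\nmid d$, including $p=2$, the locus $\sigma_0\le s$ has class $\gamma_s\lambda^{20-s}$.*
2. *If $p\mid d$, this locus is $\Sigma'_s\cup\Sigma''_s$. Here $\Sigma'_s$ and $\Sigma''_s$ are the closures of the loci where $\sigma_0=s$ and, respectively, $\xi\in p\Lambda^*$ and $\xi\notin p\Lambda^*$. Their classes are*
$$[\Sigma'_s]=\frac{p^s+1}{(p^{10}+1)(p^{11-s}+1)}\,\gamma_s\lambda^{20-s},\qquad
[\Sigma''_s]=\frac{p^{10}-p^s}{p^{10}+1}\,\gamma_s\lambda^{20-s}.$$

For a more degenerate example, take $p=2$ and the lattice $N=U(2)\oplus E_8(-2)$ of K3 covers of Enriques surfaces. Then $(t,m,m')=(10,1,0)$. Every fibre is ordinary or supersingular, $S$ is singular exactly along $\Sigma$, and $6[\Sigma]=\lambda\cap[S]$.

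**What is new.** For $p$ odd and $t=0$, the three values of $\epsilon$ in (1.1) recover the three formulas of [EG, §12] for the Artin strata. The new cases are $p=2$ and, principally, $t>0$. In rank one, the description of the height strata is due to [GK] and [O3], and our contribution is the computation of the classes of the Artin strata. We note that the product in formula (ii) for the twisted even case of [EG] should end at $p^{m-1}-1$, as it does in the proof given there.

**Method.** We use no flag spaces. We construct two kinds of rational sections of powers of $L$ on each $\Sigma_{s,J}$ and compute their divisors branch by branch. The first kind gives the analogue of the Pieri relation of [EG], which does not determine the classes when $t>0$. The second kind, attached to the vectors of $J$, supplies the missing relations.

The filtration $E_i$, the higher Hasse invariants, and the idea of describing height strata by a quadratic form and its Frobenius twists come from Ogus [O3]. We prove the versions needed here.

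## 2. De Rham preliminaries

### 2.1. Hasse invariants

Consider a family of K3 surfaces over an $\mathbb F_p$-scheme $T$. The bundle $H=H^2_{\rm dR}$ has rank $22$ and a perfect symmetric pairing. It has a Hodge filtration $L\subset L^\perp$ and a conjugate filtration $C\subset C^\perp$, where $L$ and $C$ are line subbundles. The inverse Cartier operator gives an isomorphism $F^*(H/L^\perp)\cong C$ and an isometry $F^*(L^\perp/L)\cong C^\perp/C$. Write
$$\varphi:L^\perp\to C^\perp/C$$
for the resulting $p$-linear map.

The conjugate filtration is horizontal for the Gauss–Manin connection, and the values of $\varphi$ are horizontal. We use the same letter for a line bundle $\xi$ and its Chern class. This class is horizontal and satisfies
$$\xi\in L^\perp\cap C^\perp,\qquad \varphi(\xi)=\xi \bmod C .\tag{2.1}$$
See [De], [O1, §1] and [O3] for these facts.

Choose a local generator $\omega$ of $L$. Let $e_1\in C$ be the image of the dual generator of $H/L^\perp$. Starting with $T_1=T$, define
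$$a_i=(\omega,e_i)\in\mathcal O_{T_i},\qquad T_{i+1}=V(a_i)\subset T_i .$$
On $T_{i+1}$, choose a lift $e_{i+1}\in C^\perp$ of $\varphi(e_i)$. Let $E_i\subset H|_{T_i}$ be the span of $e_1,\dots,e_i$, and put $E_0=0$.

The vector $e_i$ is well defined modulo $E_{i-1}$. Replacing $\omega$ by $c\omega$ multiplies its class by $c^{-p^i}$. Hence $a_i\omega^{p^i-1}$ is a global section of $L^{p^i-1}$ on $T_i$. Since $\varphi$ is an isometry, induction gives
$$(E_i,E_i)=0,\qquad (E_i,\xi)=0\quad\text{for every line bundle }\xi. \tag{2.2}$$

### 2.2. Deformations

Let $X/k$ be a K3 surface and $W=W(k)$. We use the following results of [De].

* The universal deformation ring is $\widetilde A\cong W[[z_1,\dots,z_{20}]]$.
* A nontrivial line bundle extends over a locus defined by one equation, and this locus is flat over $W$. In particular, $X$ lifts projectively to characteristic zero.
* The map $\operatorname{Pic}(X)/p\to H^2_{\rm dR}(X)$ is injective.

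Put $A=\widetilde A/p$ and $D=\operatorname{Spec}A$. The data of §2.1 exist over $D$ by passage to the limit, so we have closed subschemes $D_i$. For $N\subset\operatorname{Pic}(X)$, let $D_N\subset D$ be the locus where $N$ extends. It is defined by $\operatorname{rk}N$ equations. In §1.2, the spectrum of the completed local ring of $S$ at a closed point is $D_N$.

The Kodaira–Spencer map identifies the tangent space of $D$ with the fibre of $L^\perp/L$. If the closed point lies in $D_i$, then
$$\operatorname{Tan}(D_N\cap D_i)=\{\kappa\in L^\perp/L:\ \kappa\perp N,\ \kappa\perp E_{i-1}\}. \tag{2.3}$$
The condition $\kappa\perp N$ is the usual obstruction to extending line bundles. For the other condition, trivialize $H$ by the connection over a $k[\delta]/(\delta^2)$-point. Then $L$ is spanned by $\omega+\delta\kappa$, whereas $C$, $C^\perp$ and the values of $\varphi$ are constant. So $E_{i-1}$ is constant over such a point of $D_{i-1}$, and (2.3) follows by induction on $i$.

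## 3. A single K3 surface

In this section $k$ can be any algebraically closed field of characteristic $p$. Put $M=H^2_{\rm cris}(X/W)$, so that $H=M/pM$. The operator $\phi=F/p$ is a semilinear isometry of $M[1/p]$. By Mazur's theorem [BO, §8]:

* $M\cap\phi^{-1}M$ is the preimage of $L^\perp$;
* $C$ is the image of $p\phi M$;
* $\phi$ induces $\varphi$.

**Lemma 3.** *The form on $M$ is even. The quadratic line $(\bigwedge^{22}M[1/p])^{\phi=1}$ has discriminant $-1$ in $\mathbb Q_p^*/\mathbb Q_p^{*2}$.*

*Proof.* These facts go back to Bloch and Ogus [O2, §4]. Here is a derivation that covers $p=2$.

Lift $X$ to characteristic zero. The $p$-adic étale cohomology of the geometric generic fibre is the K3 lattice tensored with $\mathbb Z_p$. It is even, of discriminant $-1$. The determinant of $H^2_{\text{ét}}(\mathbb Q_p(1))$ is a crystalline character of weight zero. It is therefore unramified, and hence trivial. The crystalline comparison theorem identifies it with the quadratic line in the statement.

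Evenness is an issue only for $p=2$. Let $K$ be the completed algebraic closure of the fraction field of the base of the lift. Crystalline cohomology of $X$ is torsion-free. By [BMS, Theorems 1.8 and 14.5], the $A_{\inf}$-cohomology is therefore free. Its base changes to $W$ and $W(K^\flat)$ give crystalline and étale cohomology, compatibly with products.

Thus the square of any class of degree two becomes divisible by $2$ over $W(K^\flat)$. The map $A_{\inf}/2\to K^\flat$ is injective, so this square is already divisible by $2$ over $A_{\inf}$. Now specialize to $W$. ∎

We therefore have a quadratic form $q(v)=(v,v)/2$ on $M$ and on $H$.

A nondegenerate even-dimensional quadratic space over $\mathbb F_p$ is *split* if it is a sum of hyperbolic planes. For every $p$, an even unimodular $\mathbb Z_p$-lattice of rank $2a$ has split reduction exactly when $(-1)^a\det$ is a square.

**Lemma 4.** *Suppose $X$ has finite height $h$. Then $a_1=\dots=a_{h-1}=0$ and $a_h\ne0$. There is a split space $U_0$ of dimension $22-2h$ over $\mathbb F_p$, containing $\operatorname{Pic}(X)/p$, such that*
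$$k e_1\oplus\dots\oplus ke_{h-1}\oplus (U_0\otimes k)\longrightarrow L^\perp/L$$
*is injective.*

*Proof.* The slope decomposition [Il, II.7.2] is
$$M=(M_-\oplus M_+)\perp (\Gamma\otimes W),\qquad \Gamma=M^{\phi=1}.$$
The summands $M_\pm$ are isotropic and dual to each other. The summand $M_-$ has a basis $v_1,\dots,v_h$ with $\phi v_i=v_{i+1}$ for $i<h$ and $p\phi v_h=v_1$.

Hence $E_i=\langle v_1,\dots,v_i\rangle$ for $i\le h$, and $L$ is spanned by the vector of $M_+$ dual to $v_h$. Take $U_0=\Gamma/p\Gamma$. Lemma 3 gives $(-1)^h\det \Gamma=-1$ up to squares, so $U_0$ is split. ∎

Now suppose that $X$ is supersingular. Then $\Lambda=\operatorname{Pic}(X)$ has rank $22$, by [Ar] and the Tate conjecture [Ch, Ma, MP, KM, IIK]. Moreover $p\Lambda^*\subset\Lambda$ and $\operatorname{disc}\Lambda=-p^{2s}$, where $s\geq1$ is the Artin invariant [Ar, RS]. In this case put
$$U_0=\Lambda/p\Lambda^*,\qquad V=p\Lambda^*/p\Lambda .$$
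Write $\bar\xi$ for the image in $U_0$ of $\xi\in\Lambda$.

**Lemma 5.**

1. *All $a_i$ vanish, and $\dim E_i=\min(i,s)$. We have $L\subset E_s$ and $L\not\subset E_{s-1}$.*
2. *The space $E_s$ is singular, and the Chern class induces an isometry $U_0\otimes k\cong E_s^\perp/E_s$. The space $U_0$ is nondegenerate and nonsplit, of dimension $22-2s$.*
3. *Let $J\subset V$ have dimension $j\le s$, and put $\tau=s-j$. Then $(J\otimes k)\oplus E_\tau\to E_s$ is an isomorphism. If $\tau\ge1$, so is $(J\otimes k)\oplus E_{\tau-1}\oplus L\to E_s$.*

*Proof.* (1) Write $\Lambda_W=\Lambda\otimes W$. Both inclusions $\Lambda_W\subset M\subset\Lambda_W^*$ have colength $s$. Since $\Lambda$ has rank $22$ and $\Lambda/p$ injects into $H$, we have $M^{\phi=1}=\Lambda\otimes\mathbb Z_p$.

Put $M_i=M+\phi M+\dots+\phi^iM\subset\Lambda_W^*$. Each $M_{i+1}/M_i$ has length at most one, because $M_1/M$ has length one. Once two consecutive terms agree, the chain is constant and $\phi$-stable.

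The dual of the final term is a lattice in $M$ on which $\phi$ is bijective. It is spanned by fixed vectors, so it lies in $\Lambda_W$. The final term is therefore $\Lambda_W^*$, and $M_i/M$ has length $\min(i,s)$.

We have $pM_i\subset\Lambda_W$, and $\Lambda_W$ maps into $L^\perp$. The equality $pM_{i+1}=pM+\phi(pM_i)$ now shows inductively that $E_i=pM_i/pM\subset L^\perp$. The assertions about $L$ follow from $\dim E_{i+1}=1+\dim\,(E_i+L)/L$.

(2) We have $E_s=p\Lambda_W^*/pM$, so $E_s^\perp=\Lambda_W/pM$. The lattice $pM_s$ is generated by the lattices $p\phi^iM$, on which $q$ is divisible by $p$. Its pairing is also divisible by $p$. Hence $E_s$ is singular, and we obtain the isometry.

It follows that $\Lambda\otimes\mathbb Z_p=\Gamma_0(p)\perp \Gamma_1$, with $\Gamma_0$ and $\Gamma_1$ even and unimodular, and $U_0=\Gamma_1/p$. Since $\Lambda$ has signature $(1,21)$, Milgram's formula gives
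$$\sum_{v\in\Lambda^*/\Lambda}\exp(\pi i\,v^2)=-p^s.$$
So $\Gamma_0/p$ is nonsplit. Since $\det \Gamma_0\det \Gamma_1=-1$ up to squares, $\Gamma_1/p$ is nonsplit too.

(3) Write $\omega=\sum_{i\le s}c_ie_i$, where $c_s\ne0$. For $\xi\in V$, write $\xi=\sum_{i\le s}\ell_i(\xi)e_i$. Subtract $(\ell_s(\xi)/c_s)\omega$ and apply (2.1). This gives
$$\ell_i=\ell_{i+1}^{1/p}+(c_i/c_s)\,\ell_s\qquad(1\le i<s).$$
Thus the additive map $\ell_s:V\to k$ is injective. Moreover, $\ell_{s-i}$ equals $\ell_s^{1/p^i}$ plus a linear combination of the $\ell_s^{1/p^a}$ with $a<i$.

For a basis $\xi_1,\dots,\xi_j$ of $J$, the determinant of $J\otimes k\to E_s/E_\tau$ is therefore, up to sign,
$$\det\big(\ell_s(\xi_b)^{1/p^i}\big)_{0\le i<j,\ 1\le b\le j}.$$
This Moore determinant is nonzero, since the $\ell_s(\xi_b)$ are independent over $\mathbb F_p$. This proves the first assertion.

For the second, use the bijection $\varphi:E_s/L\to E_s/C$. It sends $\xi_1,\dots,\xi_j,e_1,\dots,e_{\tau-1}$ to the basis $\xi_1,\dots,\xi_j,e_2,\dots,e_\tau$. ∎

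Lemmas 4 and 5 show that $S_h$ is supported on the locus of height $\ge h$.

**Lemma 6.** *Let $N\subset\operatorname{Pic}(X)$, with $N/p\to\operatorname{Pic}(X)/p$ injective.*

*If $X$ has finite height $h$, then $h\le m$.*

*If $X$ is supersingular, let $P\subset U_0$ be the orthogonal complement of the image of $N$. Then $J\subset R$, the radical of $P$ is $R/J$, and $P/(R/J)$ is the sum of $m'-\tau$ hyperbolic planes and an anisotropic space of dimension $2-\epsilon$. In particular $\tau\le m'$. The number of singular vectors of $P$ outside $R/J$ is*
$$n(j,\tau)=p^{t-j}(p^{m'-\tau}-1)(p^{m-\tau}+1). \tag{3.1}$$

*Proof.* Let $B\subset U_0$ have radical $B_0$ and anisotropic dimension $\epsilon$. Then $B^\perp$ also has radical $B_0$. Its anisotropic dimension is $\epsilon$ if $U_0$ is split, and $2-\epsilon$ otherwise. For $\epsilon=1$ this follows from parity. For even $\epsilon$ it follows from
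$$B_0^\perp/B_0=(B/B_0)\perp(B^\perp/B_0).$$

Take $B$ to be the image of $N$. In finite height,
$$\dim B^\perp/B_0=22-2h-r-t=2(m-h)+\epsilon,$$
so $h\le m$.

In the supersingular case, the form on $N/p$ factors through $U_0$. Hence $J\subset R$ and $B_0=R/J$. Then
$$\dim P/B_0=22-2s-(r-j)-(t-j)=2(m'-\tau)+2-\epsilon .$$
Finally, a sum of $w$ hyperbolic planes and an anisotropic space of dimension $a$ has $(p^w-1)(p^{w+a-1}+1)$ nonzero singular vectors. ∎

## 4. Local equations

**Lemma 7.** *Over $D$, the pairing on $H$ comes from a quadratic form $q$ such that*
$$q(L)=q(C)=0,\qquad q(\varphi v)=q(v)^p,\qquad q(\xi)=\xi^2/2\ \text{ on }D_{\mathbb Z\xi}.$$
*In particular, $E_i$ is singular on $D_i$.*

*Proof.* For odd $p$ this is immediate. Let $p=2$. We first show that the pairing on $H$ is alternating.

The deformation space of a primitive polarization of $X$ contains a point $\eta$ whose fibre is an ordinary K3 surface [O1, Theorem 2.9]. Indeed, polarized moduli have dimension at least $19$ everywhere. By (2.3) and Lemma 4, their non-ordinary locus has dimension at most $18$ at points of finite height. Their supersingular locus has dimension at most $9$ [Ar].

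Over the strict henselization of $A$ at $\eta$, we have
$$H=L\oplus C\oplus(L^\perp\cap C^\perp).$$
The last summand has a basis of vectors $v$ fixed by $\varphi$. For these, $(v,v)^2=(v,v)$, so $(v,v)$ is $0$ or $1$. It is $0$ by Lemma 3 applied at $\eta$. Since $A$ injects into this strict henselization, the pairing is alternating over $A$.

Thus $q(v)=(v,v)/2$ is defined on the de Rham cohomology over $\widetilde A$. It vanishes on the Hodge line. For a Frobenius lift $\sigma$ we have $q(Fv)=p^2\sigma(q(v))$. Modulo $p$, the image of $F$ spans $C$, and $F/p$ induces $\varphi$ [BO, §8]. This gives the identities for $C$ and $\varphi$. The last identity follows from $2q(\xi)=\xi^2$ and the flatness over $W$ of the deformation space of $\xi$. ∎

For the rest of this section, let $X$ be supersingular with Artin invariant $s$. Let $N\subset\Lambda$, $J$, $\tau$ and $P$ be as in Lemma 6. We allow $N=0$.

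**Proposition 8.** *Suppose $\tau\ge1$. Then $Y=D_N\cap D_\tau$ is regular, of dimension $s-1+\dim P$. There is a vector $u\in P\otimes\mathfrak m_Y$ whose coordinates form part of a regular system of parameters, such that for $i\ge1$*
$$D_N\cap D_{\tau+i}=V\big(q(u),\,(u,\Phi u),\dots,(u,\Phi^{i-1}u)\big)\subset Y.$$
*Here $\Phi=1\otimes\mathrm{Frob}$ on $U_0\otimes\mathcal O_Y$. Up to a nonzero scalar, $du$ sends a tangent vector $\kappa$ to its class in $E_s^\perp/E_s$.*

*Proof.* Choose a complement $N_1$ of $J$ in $N/p$. By Lemma 5, the map $(N\otimes k)\oplus E_{\tau-1}\to L^\perp/L$ is injective at the closed point. So (2.3) shows that the $r+\tau-1$ equations of $Y$ have independent differentials. Hence $Y$ is regular, of dimension $21-r-\tau=s-1+\dim P$. Its tangent space is
$$\{\kappa\in E_s^\perp/L:\ \kappa\perp N_1\}. \tag{4.1}$$

*Reduction.* On $Y$, let $G$ be the span of $J$ and $E_{\tau-1}$. By Lemmas 5 and 7 and (2.2), it is a singular direct summand of $H$. It is orthogonal to $\omega$, $e_\tau$ and $N$.

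Put $H'=G^\perp/G$, and let $e\in H'$ be the image of $e_\tau$. By Lemma 5(3), $\omega$ and $e$ span the same line in the closed fibre of $H'$. The linearization of $\varphi$ carries $(G+L)/L$ onto $(G+\mathcal O_Ye_\tau)/C$. It therefore induces an isometry
$$F^*(\omega^\perp/\omega)\cong e^\perp/e,$$
where the orthogonal complements are now taken in $H'$.

*Coordinates.* Choose $f\in H'$ with $(e,f)=1$ and $f\perp N_1$. Replacing $f$ by $f-q(f)e$, we may assume that $q(f)=0$. Let $U=\langle e,f\rangle^\perp\cong e^\perp/e$. Since $q(\omega)=0$, we can write
$$\omega=\beta\,(e+u-q(u)f),\qquad \beta\in\mathcal O_Y^*,\quad u\in\mathfrak m_YU. \tag{4.2}$$

The map $v\mapsto v-(u,v)f$ is an isometry $U\to\omega^\perp/\omega$. Its inverse is $\alpha e+w+\gamma f\mapsto w-\alpha u$. Thus $\varphi$ defines a $p$-linear map $\Phi:U\to U$ whose linearization is an isometry. For $\alpha e+w+\gamma f\in\omega^\perp$,
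$$\varphi(\alpha e+w+\gamma f)=\Phi(w-\alpha u)\bmod e. \tag{4.3}$$

Since $\mathcal O_Y$ is strictly henselian, $U$ has a basis of $\Phi$-fixed vectors, and fixed vectors lift uniquely from the closed fibre. By Lemma 5(2) and (2.1), this identifies $(U,\Phi)$ with $(U_0\otimes\mathcal O_Y,\,1\otimes\mathrm{Frob})$.

The elements of $N_1$ lie in $U$. They are fixed by $\Phi$, by (4.3), and orthogonal to $u$, by (4.2). Hence $u\in P\otimes\mathfrak m_Y$.

Over a first-order deformation in $Y$, the submodules $G$ and $G+\mathcal O e_\tau$ are constant. Formula (4.2) then gives the description of $du$. By (4.1), $du$ is onto $P\otimes k$.

*Equations.* We have $a_\tau=(\omega,e)=-\beta q(u)$. For $i\geq 1$, induction with (4.3) gives, on $D_N\cap D_{\tau+i}$,
$$e_{\tau+i}\equiv-\Phi^iu\pmod{e,\ \Phi u,\dots,\Phi^{i-1}u}. \tag{4.4}$$
Pairing with (4.2) and using the preceding equations gives $a_{\tau+i}=-\beta(u,\Phi^iu)$ there. ∎

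## 5. Branches of the Artin strata

Apply Proposition 8 with $N=0$, so that $Y=D_s$ and $P=U_0$. For a singular subspace $I\subset U_0$ of dimension $0$ or $1$, put
$$Z_I=\{u\in I\otimes\mathcal O\}\subset D_s.$$
This scheme is regular of dimension $s-1+\dim I$, and all the $a_i$ vanish on it.

**Proposition 9.**

1. *Let $\eta$ be a geometric point of $D$ at which all $a_i$ vanish, and put $\sigma(\eta)=\dim\sum_iE_i(\eta)$. Then $\sigma(\eta)\geq s$, with equality exactly on $Z_0$. We have $\sigma(\eta)\le s+1$ exactly on the union of the $Z_I$.*
2. *The family over $Z_I$ is algebraizable. Its geometric generic fibre is supersingular, of Artin invariant $s+\dim I$, with Picard lattice*
$$\Lambda_I=\{\xi\in\Lambda:\bar\xi\perp I\}.$$
*A class $\xi\in\Lambda$ extends over $Z_I$ if and only if $\xi\in\Lambda_I$.*

*Proof.* (1) By (4.4), the space $\sum_iE_i(\eta)/E_s(\eta)$ is spanned by the $\Phi^iu(\eta)$ with $i\ge1$. This span is $\Phi$-stable. It is therefore the smallest $\mathbb F_p$-rational subspace containing $u(\eta)$. It is singular by Lemma 7. This proves (1).

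(2) If $\xi$ extends over $Z_I$, then (2.3) and the description of $du$ give
$$\bar\xi\perp I. \tag{5.1}$$

Put $s'=s+\dim I$, and choose a complement $B$ of $I$ in $I^\perp$. It is nondegenerate and nonsplit, of dimension $22-2s'$. In particular, it is nonzero. Lift a basis of $B$ to $\Lambda$. By adding a large $p$-divisible multiple of an ample class, arrange that one of the lifts is ample. These lifts span a lattice $N'$, and the family over $D_{N'}$ is algebraizable.

The lattice $N'$ is unimodular at $p$, with $(t,m,m')=(0,s'-1,s')$. By Lemma 6, every geometric fibre over
$$Z=D_{N'}\cap D_{s'}$$
is supersingular with Artin invariant at most $s'$. Every component of $Z$ has dimension at least
$$20-(22-2s')-(s'-1)=s'-1.$$
By (1) and (5.1), every component is therefore some $Z_{I'}$ with $\dim I'=\dim I$ and $I'\subset B^\perp$.

If $I=0$, this shows that $Z_0\subset Z$. If $\dim I=1$, then $B^\perp$ is a hyperbolic plane and has exactly two singular lines. Proposition 8 for $N'$ describes $Z$ by an equation $u_1u_2=0$ in a regular scheme, so $Z$ has two components. Thus both lines occur, and again $Z_I\subset Z$.

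The family over $Z_I$ is therefore algebraizable. By (1), its generic Artin invariant is $s'$.

The base $Z_I$ is regular and strictly henselian. By smooth proper base change, Galois acts trivially on the Picard group of the geometric generic fibre. The family has a section, so every class in that group is represented by a line bundle on the generic fibre. This line bundle extends over the regular total space. By (5.1), the geometric generic Picard lattice lies in $\Lambda_I$. Both lattices have discriminant $-p^{2s'}$, so they are equal. ∎

Taking duals gives
$$p\Lambda_I^*=\{\xi\in\Lambda:\bar\xi\in I\}. \tag{5.2}$$

**Proof of Theorem 1(a).** The bounds are in Lemma 6.

On $\Sigma$, the condition $\sigma_0\le s$ says that $e_1,\dots,e_{s+1}$ are dependent, so it is closed. Where $\sigma_0=s$, the module $E_s$ is a subbundle and $J=\{\xi\in N/p:\xi\in E_s\}$.

At a closed point with $\sigma_0=s$, Proposition 9 shows that $Z_0\subset D_N$. It also shows that the reduced locus $\sigma_0=s$ has completion $Z_0$. Here we use that completion preserves reducedness for schemes of finite type over $k$. The Picard lattice at the generic point of $Z_0$ is $\Lambda$, so $J$ is locally constant on this locus. Hence $\Sigma^\circ_{s,J}$ is locally closed and smooth of dimension $s-1$.

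If $(s,J)\neq(m'+t,R)$, then $J\ne R$ or $\tau<m'$. By Lemma 6, $P$ then contains a singular line $I$. Since $Z_I\subset D_N$, the point is a specialization of a point of Artin invariant $s+1$. The remaining assertions follow by induction. ∎

## 6. Two divisor relations

Fix $s\ge1$ and $J\subset R$ of dimension $j$, with $\tau=s-j<m'$. We work on $\Sigma_{s+1,J}$.

On its open stratum, $E_{s+1}/E_s$ is a line bundle. By Lemma 5, it is generated by $e_{s+1}$, by $\omega$, and by any nonzero $\xi\in J$. Define units $b$ and $b_\xi$ by
$$e_{s+1}\equiv b\,\omega\equiv b_\xi\,\xi\pmod{E_s}.$$
By the transformation rule of §2.1,
$$\theta=b\,\omega^{p^{s+1}+1},\qquad \theta_\xi=b_\xi\,\omega^{p^{s+1}}$$
are independent of $\omega$. They are rational sections of $L^{p^{s+1}+1}$ and $L^{p^{s+1}}$ on $\Sigma_{s+1,J}$.

**Proposition 10.** *With $J'$ running over the hyperplanes of $J$, we have equalities of cycles*
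$$\operatorname{div}\theta=(p-1)\sum_{J'}[\Sigma_{s,J'}]+n(j,\tau)\,[\Sigma_{s,J}], \tag{6.1}$$
$$\operatorname{div}\theta_\xi=p\sum_{J'\not\ni\xi}[\Sigma_{s,J'}]. \tag{6.2}$$

*Proof.* Both divisors are supported where $\sigma_0\le s$. By Theorem 1(a), their components have generic Artin invariant $s$. Let $x$ be a closed point of $S$ with invariants $(s,J_x)$.

*The branches.* By Proposition 9 and (5.2), the completion of $\Sigma_{s+1,J}$ at $x$ is a reduced union of schemes $Z_I$. The lines $I$ that occur are the singular lines in $P$ whose preimage in $N/p$ is $J$. Lemma 6 gives the following count.

* If $J_x$ is a hyperplane of $J$, there is one branch, with $I=J/J_x$.
* If $J_x=J$, there are $n(j,\tau)/(p-1)$ branches.
* Otherwise there are none.

The stratum through $x$ is smooth, with completion $Z_0$. By flatness of completion, the order of a section along this stratum is the sum of its orders along $Z_0$ on the branches $Z_I$.

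*The order of $\theta$.* Use the coordinates of §4 for the zero lattice. Write $I=\mathbb F_pv$. On $Z_I$ we have $u=zv$, where $z$ is a parameter defining $Z_0$. By (4.2) and (4.4),
$$\omega\equiv\beta zv,\qquad e_{s+1}\equiv-z^pv\pmod{E_s}.$$
Hence $b=-z^{p-1}/\beta$ has order $p-1$ on every branch. This proves (6.1).

*The order of $\theta_\xi$.* A class $\xi\in J$ is orthogonal to $E_s$, and lies in $E_{s+1}$ at the generic point of $Z_I$. So $\xi=\alpha e+yv$ in $H'$, with $\alpha,y\in\mathcal O_{Z_I}$. Then $b_\xi=-z^p/y$. By (2.1) and (4.3),
$$y=(y-\alpha z)^p.$$

If $\xi\notin J_x$, then $y$ is a unit, and $b_\xi$ has order $p$.

If $0\neq\xi\in J_x$, then $y$ vanishes at $x$. Also $\alpha$ is a unit, since $\xi\notin E_{s-1}$ at $x$ by Lemma 5(3). The equation
$$y(1-y^{p-1})=-\alpha^pz^p$$
now shows that $b_\xi$ is a unit. This proves (6.2). ∎

**Proof of Theorem 1(b).** Put $\Theta=\lambda\cap[\Sigma_{s+1,J}]$. For each nonzero $\xi\in J$, equation (6.2) gives
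$$p^s\Theta=\sum_{J'\not\ni\xi}[\Sigma_{s,J'}].$$

Fix a hyperplane $J_0\subset J$. Sum these relations over $\xi\notin J_0$, and subtract $p-1$ times their sum over $0\ne\xi\in J_0$. The left side becomes $(p-1)p^s\Theta$. On the right, $J_0$ has coefficient $(p-1)p^{j-1}$. Every other hyperplane has coefficient
$$(p-1)^2p^{j-2}-(p-1)(p^{j-1}-p^{j-2})=0.$$
Therefore
$$[\Sigma_{s,J_0}]=p^{\,s-\dim J_0}\,\lambda\cap[\Sigma_{s+1,J}]. \tag{6.3}$$

Substitute this into (6.1). There are $(p^j-1)/(p-1)$ hyperplanes, so
$$(p^{s+1}+1)\Theta=(p^j-1)p^{\tau+1}\Theta+n(j,\tau)[\Sigma_{s,J}].$$
This also holds for $j=0$. Hence
$$[\Sigma_{s,J}]=\frac{p^{\tau+1}+1}{n(j,\tau)}\;\lambda\cap[\Sigma_{s+1,J}]. \tag{6.4}$$

Now let $(s,J)$ be as in Theorem 1(b). Apply (6.4) with the subspace $R$ to descend from $\Sigma=\Sigma_{m'+t,R}$ to $\Sigma_{\tau+t,R}$. By (3.1), this produces the product in (b). Then apply (6.3) along a chain of hyperplanes from $R$ down to $J$. Each of these $t-j$ steps contributes $p^\tau\lambda$. ∎

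## 7. Height strata and the supersingular multiplicity

**Proof of Theorem 1(c).** Let $1\le h\le m$. Each completion of $S_h$ is cut out in $D$ by $r+h-1$ equations. So every component has dimension at least $21-r-h$.

At a point of finite height, these equations have independent differentials, by (2.3) and Lemma 4. By (a),
$$\dim\Sigma\le m'+t-1=20-r-m<21-r-h.$$
Thus $S_h$ is a generically smooth local complete intersection of dimension $21-r-h$. In particular, it is reduced.

At a supersingular point with $\tau\ge h$, the differentials are independent by Lemma 5(2) and (3). If $\tau<h$, a basis of $J$ together with $e_1,\dots,e_{h-1}$ gives at least $s$ vectors in $E_s/L$. This space has dimension $s-1$, so the differentials are dependent. This identifies the singular locus.

Finally, $S_{h+1}$ contains no component of $S_h$. For $h=m$, this holds because $S_{m+1}$ is supported on $\Sigma$. So $S_{h+1}$ is a Cartier divisor on $S_h$, and
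$$[S_{h+1}]=(p^h-1)\,\lambda\cap[S_h]\qquad(1\le h\le m). \tag{7.1}$$
This gives the formula. ∎

**Proof of Theorem 1(d).** By (7.1), it suffices to show that $S_{m+1}$ has multiplicity $\mu$ along every component of $\Sigma$.

Take a closed point of $\Sigma^\circ_{m'+t,R}$. Here $\tau=m'$, and $P$ is anisotropic of dimension $2-\epsilon$. Note that $m+1=\tau+2-\epsilon$.

*Case 1: $m'\ge1$.* Apply Proposition 8.

* If $\epsilon=2$, the completion of $S_{m+1}$ is the regular scheme $Y$. The multiplicity is $1$.
* If $\epsilon=1$, it is defined in $Y$ by the square of a parameter. The multiplicity is $2$.
* If $\epsilon=0$, it is defined in $Y$ by $q(u)$ and $(u,\Phi u)$.

In the last case, $P$ is $\mathbb F_{p^2}$ with its norm form. Over $k$ there are coordinates with $q(u)=u_1u_2$ and $\Phi(u_1,u_2)=(u_2^p,u_1^p)$. The multiplicity is therefore
$$\operatorname{length}\ k[[u_1,u_2]]/(u_1u_2,\ u_1^{p+1}+u_2^{p+1})=2(p+1). \tag{7.2}$$

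*Case 2: $m'\le0$.* Since $m\ge1$, we have $m=1$, $m'=0$, $\epsilon=0$ and $s=t\geq 1$.

Write $N=N'\oplus\mathbb Z\xi$, with $\xi\bmod p$ in $R$. The lattices $N'$ and $N$ have the same image in $U_0$, and so the same space $P$. The kernel $J'$ for $N'$ has dimension $s-1$. So Proposition 8 applies to $N'$, with $\tau=1$ and $Y=D_{N'}$.

The subscheme $D_N\subset Y$ is defined by one equation $g$. At the closed point, $\xi\in E_s=(J'\otimes k)\oplus L$. Hence $g\in\mathfrak m_Y^2$ by (2.3).

Over $D_N$, write $\xi=\alpha e+w$ in $H'$. We have $w\in P\otimes\mathfrak m$, because $\xi$ is orthogonal to $N'$ modulo $p$ and $\bar\xi=0$. The function $\alpha$ is a unit, because $R\otimes k\to E_s$ is injective by Lemma 5(3).

Put $y=w-\alpha u$. This is the image of $\xi$ under the isometry $\omega^\perp/\omega\cong U$. Lemma 7, (2.1) and (4.3) give
$$q(y)=0,\qquad \Phi y=w,\qquad \alpha u=\Phi y-y .$$

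Lift $y$ to $\tilde y\in P\otimes\mathfrak m_Y$. Modulo $\mathfrak m_Y^2$, it is a unit multiple of $u$. Its coordinates are therefore part of a regular system of parameters of $Y$. So $q(\tilde y)$ has order exactly two. It is divisible by $g\in\mathfrak m_Y^2$, which forces $(g)=(q(\tilde y))$.

On $D_N$ we have
$$\alpha^2q(u)=q(\Phi y-y)=-(y,\Phi y).$$
Thus the completion of $S_2$ is defined in $Y$ by $q(\tilde y)$ and $(\tilde y,\Phi\tilde y)$. By (7.2), its multiplicity is again $2(p+1)$. This completes the proof of Theorem 1. ∎
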